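\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PL}{\mathbb{P}^1(\Fq)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ev}{ev}

\begin{document}
\title{The Length of MDS Twisted Reed--Solomon Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be large, and let the dimension $k$ and redundancy $n-k$ be at least a fixed power of $\log q$. We prove that an MDS twisted Reed--Solomon code over $\Fq$ with twist at most $n-k-3$ has length at most $\sqrt q\,(\log q)^{O(1)}$, unless its twist and hook are those of the two known families of length about $q/2$. The exponent $1/2$ is optimal. For every twist and hook, a non-GRS MDS twisted code has length at most $q/2+2$, and a similar bound holds for any bounded number of twists. Over all fields, we also determine exactly which twisted codes with $4\le k\le n-4$ and $n\ge 11$ are GRS.
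\end{abstract}

\section{Introduction}

\noindent
A linear $[n,k]$ code is \emph{maximum distance separable} (MDS) if its minimum distance is $n-k+1$. The standard examples are the \emph{generalized Reed--Solomon} (GRS) codes. Beelen, Puchinger and Rosenkilde \cite{BPR17} obtained others by evaluating the polynomials
\begin{equation}\label{eq:tw}
a_0+a_1x+\dots+a_{k-1}x^{k-1}+\eta a_hx^{k-1+t}.
\end{equation}
They reached length about $q/2$ when the twist and hook $(t,h)$ are $(1,0)$ or $(1,k-1)$. They also proved matching upper bounds for these two pairs, for odd and even $q$ respectively. For other pairs their construction uses a subfield and gives $n\le\sqrt q$. They asked whether such ``exotic'' twists also allow length about $q/2$, and their computations for $q\le19$ suggested that they do.

Later work allows several twists \cite{BPR22}, or twists a column and reaches length $(q+3)/2$ \cite{LLWZ}. Elliptic codes reach about $q/2+\sqrt q$ \cite{CHHZ}. The closest upper bound we know is due to Duan and Han \cite{DH}, who build on work of Chen, Hu and Ma. It says that MDS codes from curves of genus $g\ge2$ have length $O(g\sqrt q)$ once $k$ and $n-k$ exceed a multiple of $g\log q$. It does not apply to \eqref{eq:tw}, an incomplete linear system on the line whose codimension $t$ may be comparable to $n$.

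In this paper, we settle the length question for large $q$ in all but polylogarithmically many dimensions. Let $B$ be a suitable power of $\log q$, and suppose $B\le k\le n-B$ and $n\ge B\sqrt q$. We show that an MDS twisted code has $(t,h)\in\{(1,0),(1,k-1)\}$ or $t\ge n-k-2$, and that it is GRS or has $n\le q/2+2$ (Corollary~\ref{cor:single}). This comes from a structure theorem for \emph{all} MDS codes that meet a GRS code in bounded codimension (Theorem~\ref{thm:main}). These results show that the constructions of \cite{BPR17} are essentially the longest of their kind. We do not construct longer codes, and we do not optimize $B$.

The second topic of \cite{BPR17} is inequivalence to GRS codes. Its Theorem~18 states that at most six values of $\eta$ give a GRS code, but this was later noted to fail in general \cite[Remark~8]{BBPR}. Schur squares have since handled many subfamilies \cite{BPR22,ZL,HWLZT}. We give an exact criterion for $4\le k\le n-4$ and $n\ge11$. The number of such $\eta\neq0$ is at most one outside a single explicit family, and it is zero if $0<h<k-1$ or $t\le n-k-2$ (Corollary~\ref{cor:count}).

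Three ideas are borrowed. Separating functionals of low and high rank follows the regularity method for polynomials \cite{GT}. Counting large character sums by the large sieve is a step also used in \cite{DH}. Choosing a small random set that obstructs all extensions at once was done for conics by Kov\'acs \cite{Kov} and applied to normal rational curves by Storme \cite{Sto}. Our high-dimensional version of it, combined with duality, removes all restrictions on $t$.

\section{Preliminaries}

\noindent
We put $\theta=\max\{6,\lceil\log_2q\rceil\}$ and fix a non-trivial additive character $\psi$ of $\Fq$. Let $P_j$ be the space of binary forms of degree $j$ in $x,z$, with $P_j=0$ for $j<0$. Setting $z=1$ identifies it with the polynomials of degree at most $j$. For $\alpha\in\Fq$ put $L_\alpha=x-\alpha z$ and $f(\alpha)=f(\alpha,1)$; put $L_\infty=z$ and $f(\infty)=f(1,0)$. Write $\sigma_I=\prod_{\alpha\in I}L_\alpha$.

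For an ordered $n$-set $S\subseteq\PL$ let $\ev_S(f)=(f(\alpha))_{\alpha\in S}$. The GRS codes are the codes $w\cdot\ev_S(P_{k-1})$ with $w\in(\Fq^*)^n$. Duals, shortenings and puncturings of MDS or GRS codes are again such. More precisely,
\[
\ev_S(P_j)^\perp=v\cdot\ev_S(P_{n-2-j}),
\]
where $v$ depends only on $S$, and $v_\alpha=1/\sigma_S'(\alpha)$ if $\infty\notin S$. For $2\le k\le n-2$, a GRS code determines $S$ up to a M\"obius transformation, and then $w$ up to a scalar \cite{Dur}. We call this \emph{uniqueness}.

\begin{definition}
For $\lambda\in P_D^*$ and a form $f$, let $\lambda_f$ be the functional $g\mapsto\lambda(fg)$ on $P_{D-\deg f}$. A non-zero form $M$ \emph{annihilates} $\lambda$ if $\lambda_M=0$. The \emph{rank} $\rk\lambda$ is the least degree of an annihilator.
\end{definition}

Rank is subadditive and unchanged by field extension, and $\rk\lambda_f\ge\rk\lambda-\deg f$. The functionals of rank one are the non-zero multiples of point evaluations.

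\begin{lemma}\label{lem:short}
The following hold over any field.

(a) If $M$ and $M'$ annihilate $\lambda\in P_D^*$ and $\deg MM'\le D+1$, then so does $\gcd(M,M')$.

(b) Let $\Lambda\subseteq P_D^*$ have dimension at most $e$, and let $(e+1)\rho\le D+1$. For all but at most $e\rho$ points $\alpha$, every $\lambda\in\Lambda$ satisfies $\min\{\rk\lambda_{L_\alpha},\rho\}=\min\{\rk\lambda,\rho\}$.
\end{lemma}
\begin{proof}
(a) By a dimension count, the multiples of $M$ and of $M'$ in $P_D$ span the multiples of their gcd.

(b) Choose a maximal independent set among the elements of $\Lambda$ of rank at most $\rho$, and let $M^*$ be the product of their minimal annihilators. It has degree at most $e\rho$ and annihilates all elements of rank at most $\rho$. Suppose equality fails for $\alpha$ and $\lambda$. Then $L_\alpha$ times a minimal annihilator of $\lambda_{L_\alpha}$ is a minimal annihilator of $\lambda$, of degree at most $\rho$. It divides $M^*$ by (a), so $\alpha$ is a root of $M^*$.
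\end{proof}

Let $M$ be a form of degree $m$ with $1\le m\le q$. Choose a linear form $y\nmid M$ and put
\[
A_M=\Fq[x,z]/(M,y-1),\qquad G_M=A_M^*/\Fq^*.
\]
Then $A_M$ is a polynomial ring in one variable modulo a polynomial of degree $m$, so $(q-1)^m\le|A_M^*|\le q^m$. A form maps to $0$ exactly when $M$ divides it, and $P_j\to A_M$ is onto for $j\ge m-1$. We write $[f]\in G_M$ for the class of a form coprime to $M$.

If $M$ is a minimal annihilator of $\lambda$, then $\lambda$ factors through $A_M$. The pairing $\lambda(ab)$ on $A_M$ is non-degenerate, because a non-zero radical would be an ideal generated by a smaller annihilator. By Cauchy--Schwarz and Parseval, any $F,F':A_M\to\mathbb C$ therefore satisfy
\begin{equation}\label{eq:bil}
\Big|\sum_{a,b}F(a)F'(b)\psi(\lambda(ab))\Big|\le q^{m/2}\|F\|_2\|F'\|_2.
\end{equation}
Weil's bound \cite[Theorem~2.1]{Wan} is $(m-1)\sqrt q$ for the sum of a non-trivial Dirichlet character of modulus degree $m$ over the monic linear polynomials. Adding the term for $y$, every character $\chi\ne1$ of $G_M$ satisfies
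\begin{equation}\label{eq:weil}
\Big|\sum_{\alpha\in\PL,\ M(\alpha)\ne0}\chi(L_\alpha)\Big|\le m\sqrt q.
\end{equation}

We also need a fact on restricted sums. Sharper results appear in \cite{CHsum}.

\begin{lemma}\label{lem:sum}
Let $G$ be an abelian group of order $g\ge505$, let $X\subseteq G$ with $|X|>g/2$, and let $4\le k\le|X|-4$. Then every element of $G$ is a sum of $k$ distinct elements of $X$.
\end{lemma}
\begin{proof}
Taking complements in $X$, we may assume $k\le|X|/2$. For even $g$ and $k\le g/2-3$ the claim is \cite[Theorem~3.1]{RL92}. For even $g$ and larger $k$ we have $|X|\ge g-4$, and we first fix at most three summands.

Let $g$ be odd and $\delta=|X|/g$. If $\chi\ne1$ then $\chi^2\neq1$, so for some $|\omega|=1$,
\[
\Big|\sum_X\chi\Big|\le\tfrac12\sum_G|\mathrm{Re}\,\omega\chi|\le g/\sqrt8 .
\]
By Parseval, each element is the sum of at least $g^2\delta(\delta^2-(1-\delta)/\sqrt8)>g^2/28>18g$ ordered triples from $X$. So it is the sum of three distinct elements avoiding any five given ones.

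By averaging, $X$ contains at least $(|X|-1)/4$ disjoint pairs with a common sum. Put $j=\max\{0,\lfloor(k-3)/2\rfloor-2\}$. Reserve $j+3$ of these pairs and $k-3-2j\le5$ further elements. Choose a triple with the required remaining sum that avoids the further elements, and keep $j$ pairs that it does not meet.
\end{proof}

\section{Twisted Codes and Twisted Spaces}

\noindent
Let $S\subseteq\Fq$, $|S|=n$, $0\le h<k$, $1\le t\le n-k$ and $\eta\ne0$. The \emph{twisted code} $\C_k(S,t,h,\eta)$ is the image under $\ev_S$ of the polynomials \eqref{eq:tw}. We need a class of spaces that is closed under shortening.

\begin{definition}
Let $t,\ell\ge1$. A \emph{$(t,\ell)$-space} is a $k$-dimensional subspace $V\subseteq P_{k+\tau-1}$, with $0\le\tau\le t$, that has the following property. For some non-zero form $M_0$ of degree at most $t$, the multiples of $M_0$ in $V$ have codimension at most $\ell$ among the multiples of $M_0$ in $P_{k+\tau-1}$.
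\end{definition}

Equivalently, $M_0$ annihilates a subspace of codimension at most $\ell$ in the $\tau$-dimensional space $V^\perp\subseteq P_{k+\tau-1}^*$. A \emph{base point} of $V$ is a common root of its elements over $\overline{\mathbb F}_q$.

\begin{definition}
Let $V$ have no base point. It is of \emph{group type} if $\tau=1$ and $V=\ker\lambda$ with $\rk\lambda=2$. It is \emph{exotic} if $\tau\ge2$, or if $\tau=1$ and $V=\ker\lambda$ with $\rk\lambda\ge3$.
\end{definition}

Dividing a $(t,\ell)$-space by the gcd of its elements gives a $(t,\ell)$-space that is $P_{k-1}$, of group type, or exotic.

\begin{lemma}\label{lem:which}
Let $k\ge4$. The polynomials \eqref{eq:tw} form a $(t,1)$-space without base points. It is exotic unless $(t,h)\in\{(1,0),(1,k-1)\}$.
\end{lemma}
\begin{proof}
Take $M_0=z^t$; the absence of base points is clear. Let $t=1$ and $1\le h\le k-2$. Then $s_i=\lambda(x^i)$ is non-zero exactly for $i\in\{h,k\}$. An annihilator $c_0z^2+c_1xz+c_2x^2$ satisfies $c_0s_j+c_1s_{j+1}+c_2s_{j+2}=0$ for $0\le j\le k-2$. The equation $j=h-1$ gives $c_1=0$. The equations $j=h-2,h$ if $h\ge2$, or $j=1,k-2$ if $h=1$, give $c_0=c_2=0$.
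\end{proof}

\section{MDS Twisted Codes}

\noindent
We treat spaces of group type first, then exotic spaces with small $t$, and finally arbitrary twists.

\subsection{Spaces of Group Type}

\begin{lemma}\label{lem:group}
Let $q\ge506$ and $4\le k\le n-5$. If $V$ is of group type and $\ev_S(V)$ is an MDS $[n,k]$ code, then $n\le\lfloor q/2\rfloor+1$.
\end{lemma}
\begin{proof}
Let $Q$ be a quadratic annihilator of $V^\perp$. The image of $V$ in $A_Q$ is a line, spanned by a unit $\gamma$ since $V$ has no base point. The map $\alpha\mapsto[L_\alpha]$ is injective on the non-roots of $Q$, and a $k$-set $I$ of non-roots has $\sigma_I\in V$ exactly when $[\sigma_I]=[\gamma]$.

Two roots of $Q$ in $S$ would give proportional coordinates, so $S$ contains at most one. By Lemma~\ref{lem:sum} it contains at most $|G_Q|/2$ non-roots. Finally, $|G_Q|$ is $q-1$, $q$ or $q+1$ when $Q$ has two, one or no rational roots.
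\end{proof}

\subsection{Small Twists}

\noindent
Functionals of high rank are equidistributed on products of linear forms.

\begin{lemma}\label{lem:bias}
Let $q\ge4$ and $\lambda\in P_u^*$. Let $\alpha_1,\dots,\alpha_u$ be independent, each uniform on some set of at least $2u\sqrt q$ points. For any functions $w_i$ with $|w_i|\le1$,
\[
\Big|\E\,\psi\big(\lambda(L_{\alpha_1}\cdots L_{\alpha_u})\big)\prod_iw_i(\alpha_i)\Big|\le q\,2^{-\rk\lambda}.
\]
\end{lemma}
\begin{proof}
We may assume $\rho=\rk\lambda\ge2$. Put $a=\lfloor u/2\rfloor$. The map $f\mapsto\lambda_f$ has a kernel on $P_{a+1}$, so $\rho\le a+1$. Let $M$ be a minimal annihilator. We claim that $L_{\alpha_1}\cdots L_{\alpha_a}$ takes each value in $A_M$ with probability at most $(2\sqrt q)^{1-\rho}$.

The preimage of a line through that value is a subspace $U\subseteq P_a$ of codimension $\rho-1$. Put $U_j=\{f\in P_{a-j}:L_{\alpha_1}\cdots L_{\alpha_j}f\in U\}$. From $U_j$ to $U_{j+1}$ the codimension drops by one if $\alpha_{j+1}$ is a base point of $U_j$, and is unchanged otherwise. If the product lies in $U$, then every $U_j$ is non-zero and exactly $\rho-1$ drops occur. A non-zero space of codimension $c$ has at most $c$ base points. So the probability is at most $\binom a{\rho-1}(\rho-1)!\,(2u\sqrt q)^{1-\rho}$, which proves the claim.

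The same holds for the product of the other $u-a$ factors. Now \eqref{eq:bil} bounds the expectation by $q^{\rho/2}(2\sqrt q)^{1-\rho}\le q2^{-\rho}$.
\end{proof}

For fixed $\ell$ we put
\[
r(t)=2\theta t(6\theta)^\ell .
\]
The next lemma gives one small set that works for all exotic spaces.

\begin{lemma}\label{lem:hit}
Let $r=r(t)$ and $|S|\ge r^8\sqrt q$. There is $T\subseteq S$ with $|T|\le r^4+2r^2$ such that every exotic $(t,\ell)$-space of dimension $r$ contains a non-zero form with $r$ distinct roots in $T$.
\end{lemma}
\begin{proof}
Note that $r\ge12\theta^2t$, and that $\sqrt q\ge r^8/2$ because $|S|\le q+1$. Fill an $r\times r$ array with independent uniform points $\alpha_{ij}\in S$. For $\mathbf j\in\{1,\dots,r\}^r$ put $\sigma_{\mathbf j}=\prod_iL_{\alpha_{ij_i}}$. We claim that for each fixed exotic $V$, with probability at least $1/2$,
\begin{equation}\label{eq:goal}
g\sigma_{\mathbf j}\in V\quad\text{for some $\mathbf j$ and some }g\in P_{\tau-1}\setminus\{0\}.
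\end{equation}
The claim suffices. There are at most $q^{3tr}\le2^{r^2}$ spaces $V$. If we take $r^2+2$ independent arrays, some $V$ fails in all of them with probability at most $1/4$. Two entries coincide with probability at most $2r^8/|S|\le1/4$. So we can take for $T$ the entries of a successful outcome.

To prove the claim, put $\Lambda=V^\perp$ and start with a multiple $M$ of $M_0$ of degree $t$. While some $\lambda\in\Lambda$ with $\lambda_M\ne0$ has rank below $5\theta\deg M$, multiply $M$ by a minimal annihilator of $\lambda$. This happens at most $\ell$ times, so finally $m=\deg M\le r/(2\theta)$. Let $\Lambda_0\subseteq\Lambda$ be the subspace annihilated by $M$. If $\Lambda_0=\Lambda$ and $\tau=1$, replace $M$ by a minimal annihilator, so that $m\ge3$.

Put $G=G_M$, and let $S'$ be $S$ without the roots of $M$. All entries lie in $S'$ with probability at least $0.9$. We condition on this and show that \eqref{eq:goal} then has probability at least $3/4$. Below, $\E_{\mathbf j}$ is the average over $\mathbf j$.

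\emph{Case 1: $\Lambda_0\ne\Lambda$.} For $\chi\in\widehat G$, $g\in P_{\tau-1}\setminus\{0\}$ and $\lambda\in\Lambda\setminus\Lambda_0$ put
\[
Z(\chi,g,\lambda)=\E_{\mathbf j}\,\chi(\sigma_{\mathbf j})\psi(\lambda(g\sigma_{\mathbf j})).
\]
Expand $|Z|^2$ over pairs $\mathbf j,\mathbf j'$, and suppose they agree in exactly $i$ rows. Given the $i$ shared entries, the two terms are independent. The functional applied to the remaining factors has rank at least $5\theta m-t-i$. So by Lemma~\ref{lem:bias} each term has conditional mean at most $q2^{t+i-5\theta m}$ in modulus. The average of $4^i$ is $(1+3/r)^r<25$. Hence $\E|Z|\le5q2^{t-5\theta m}$.

There are at most $q^{m+2t}$ triples $(\chi,g,\lambda)$, and $t\le m$. The sum of all $|Z|$ therefore has expectation at most $5\cdot2^{m-\theta m}<1/4$. With probability at least $3/4$ it is below $1$.

Assume this, and choose a class $\gamma\in G$ taken by a proportion at least $1/|G|$ of the $\sigma_{\mathbf j}$. Since $\dim\Lambda_0<\tau$, some non-zero $g\in P_{\tau-1}$ has $\lambda(g\sigma_{\mathbf j})=0$ for all $\lambda\in\Lambda_0$ and for one, hence every, $\sigma_{\mathbf j}$ in that class. By orthogonality, the proportion of $\mathbf j$ with $[\sigma_{\mathbf j}]=\gamma$ and $g\sigma_{\mathbf j}\in V$ is at least
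\[
\frac1{q^\tau|G|}\Big(1-\sum_{\chi}\sum_{\lambda\notin\Lambda_0}|Z(\chi,g,\lambda)|\Big)>0 .
\]

\emph{Case 2: $\Lambda_0=\Lambda$.} Put $N=|S'|$ and $s(\chi)=\frac1N\sum_{\alpha\in S'}\chi(L_\alpha)$. Suppose $K$ characters have $|s(\chi)|>1/2$. Rotate each so that its sum over $S'$ is positive, add them, and apply Cauchy--Schwarz and \eqref{eq:weil}. This gives
\[
(KN/2)^2\le N\big(K(q+1)+K^2m\sqrt q\big).
\]
As $N\ge8m\sqrt q$, we get $K\le8(q+1)/N$.

Let $\sigma'_{\mathbf j}$ be the part of $\sigma_{\mathbf j}$ coming from the first $r/2$ rows, and let $X\subseteq G$ be the set of its classes. By Parseval and Cauchy--Schwarz, $|G|/|X|\le\sum_\chi|\E_{\mathbf j}\chi(\sigma'_{\mathbf j})|^2$. The right side has expectation
\[
\sum_\chi\Big(\tfrac1r+\big(1-\tfrac1r\big)|s(\chi)|^2\Big)^{r/2}\le K+\frac{|G|}{2^{r/2}}\le\frac{9(q+1)}N .
\]
So with probability at least $7/8$ we have $|X|/|G|\ge N/(72(q+1))>2m/\sqrt q$. The same holds for the set $Y$ coming from the other rows. Assume both bounds.

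Let $\tau\ge2$. Since $V$ has no base point and $m<q$, it contains a form $f$ coprime to $M$. By \eqref{eq:weil} and Parseval, the number of $(a,b,\alpha)$ with $a\in X$, $b\in Y$ and $ab[L_\alpha]=[f]$ is at least
\[
(q+1-m)\frac{|X||Y|}{|G|}-m\sqrt{q|X||Y|}>0 .
\]
So some $y^{\tau-2}L_\alpha\sigma_{\mathbf j}$ is congruent modulo $M$ to a scalar multiple of $f$. As $V$ contains all multiples of $M$, this gives \eqref{eq:goal}.

Let $\tau=1$ and $V=\ker\lambda$. The preimages $\tilde X,\tilde Y\subseteq A_M^*$ each have more than $2m(q-1)^m/\sqrt q\ge q^{m/2+1}$ elements, since $3\le m\le q/2$. By \eqref{eq:bil}, the number of $(a,b)\in\tilde X\times\tilde Y$ with $\lambda(ab)=0$ is at least
\[
|\tilde X||\tilde Y|/q-q^{m/2}(|\tilde X||\tilde Y|)^{1/2}>0.
\]
This gives \eqref{eq:goal} with $g=1$.
\end{proof}

\begin{theorem}\label{thm:small}
Let $r=r(t)$, $n\ge r^8\sqrt q$ and $r\le k\le n-2r^4$. If $V$ is an exotic $(t,\ell)$-space of dimension $k$ and $|S|=n$, then $\ev_S(V)$ is not an MDS $[n,k]$ code.
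\end{theorem}
\begin{proof}
Take $T$ from Lemma~\ref{lem:hit}. A space has no base point exactly when all non-zero elements of $V^\perp\otimes\overline{\mathbb F}_q$ have rank at least two. Apply Lemma~\ref{lem:short}(b) to this space with $\rho=3$. If $k>r$, it shows that for all but $3t$ points $\alpha$, the space $\{f:L_\alpha f\in V\}$ is an exotic $(t,\ell)$-space of dimension $k-1$.

Since $n-|T|-(k-r)>3t$, we can do this at $k-r$ distinct points of $S\setminus T$. The resulting space contains a non-zero form with $r$ roots in $T$. Hence $V$ contains a non-zero form with $k$ roots in $S$.
\end{proof}

\begin{corollary}\label{cor:ext}
Let $r=12\theta^2$, $n\ge r^8\sqrt q$ and $r<k\le n-2r^4$. If appending a coordinate $\kappa\in P_{k-1}^*$ to $\ev_S(P_{k-1})$ gives an MDS code, then $\rk\kappa\le2$. If moreover $n>\lfloor q/2\rfloor+1$, then $\rk\kappa=1$.
\end{corollary}
\begin{proof}
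Shortening at the new coordinate shows that $\ev_S(\ker\kappa)$ is MDS. Apply Theorem~\ref{thm:small} with $t=\ell=1$, and then Lemma~\ref{lem:group}.
\end{proof}

\begin{remark}
The conclusion $\rk\kappa=1$ is the standard classification of deep holes of the dual code. Apart from small exceptional dimensions, it is known when $n-k\ge\lfloor(q-1)/2\rfloor$ \cite{SR,Kai}, and for large $q$ when $n\ge q-O(\sqrt q)$ \cite{CHdeep,Fan}. Corollary~\ref{cor:ext} allows any evaluation set with more than $q/2+1$ points, at the cost of excluding the extreme dimensions.
\end{remark}

\subsection{Arbitrary Twists}

\noindent
Fix $\ell$. In this subsection $\R=\ev_S(P_{k-1})$, and $\C$ is an MDS $[n,k]$ code with $\dim(\C\cap\R)\ge k-\ell$. Let $\Lambda\subseteq P_{k-1}^*$ be the space of functionals that vanish on $\{f:\ev_S(f)\in\C\}$, so $\dim\Lambda\le\ell$. Put $k'=n-k$. The dual pair $\C^\perp$ and $\R^\perp=v\cdot\ev_S(P_{k'-1})$ also intersects in codimension at most $\ell$.

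\begin{lemma}\label{lem:dual}
Let $M$ annihilate $\Lambda$, with $m=\deg M<k$. Let $E$ be the set of its roots in $S$, and $F=M/\sigma_E$. Then $\C^\perp$ punctured at $E$ equals $vF^{-1}\ev_{S\setminus E}(V)$ for a $k'$-dimensional space $V\subseteq P_{k'-1+\deg F}$. Moreover, $Ff\in V$ whenever $v\cdot\ev_S(f)\in\C^\perp$ and $f\in P_{k'-1}$. So $V$ is a $(t,\ell)$-space for every positive $t\ge\deg F$.
\end{lemma}
\begin{proof}
The code $\C$ contains $\ev_S(MP_{k-1-m})$, which is supported on $S\setminus E$. On that set its dual is $vF^{-1}\ev_{S\setminus E}(P_{k'-1+\deg F})$. Indeed, the dimensions are complementary, and coordinatewise products lie in $v\cdot\ev_S(P_{n-2})$, whose words sum to zero. The claims follow, with $M_0=F$.
\end{proof}

The proof of the next lemma defines a number $B_1=\theta^{c_1}$, where $c_1$ depends only on $\ell$. We then fix $c=c(\ell)$ such that $B=\theta^c\ge4r(B_1)^8$ for all $q$, and assume from now on that
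\begin{equation}\label{eq:range}
n\ge B\sqrt q,\qquad B\le k\le n-B .
\end{equation}

\begin{lemma}\label{lem:key}
If $k\le n/2$, then a form of degree at most $B_1$ annihilates $\Lambda$.
\end{lemma}
\begin{proof}
Call $(M;\lambda_1,\dots,\lambda_s)$, with $M\ne0$ and $\lambda_i\in\Lambda$, a \emph{presentation} if every $\lambda\in\Lambda$ satisfies $\lambda_M=\sum_i(\lambda_i)_{f_i}$ for some forms $f_i$ of degree $m=\deg M$. Start with $M=1$ and a basis of $\Lambda$. Given a presentation, put
\[
t=m+\ell+2,\quad d=2r(t)^4,\quad\rho=(\ell d+1)\theta,\quad u=2\ell d\rho .
\]
Suppose some non-zero tuple $(g_i)\in P_{d-1}^s$ makes $\sum_i(\lambda_i)_{g_i}$ have rank below $\rho+m$. Multiplying by a minimal annihilator gives a relation $\sum_i(\lambda_i)_{g_i'}=0$, where we may assume $g_s'\ne0$. Then $(Mg_s';\lambda_1,\dots,\lambda_{s-1})$ is a presentation, of degree at most $2m+d+\rho$.

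This step can be repeated at most $\ell$ times, and the new parameters are bounded by polynomials in $\theta$ and the old ones. So all values of $t,d,\rho,u$ are at most some $B_1=\theta^{c_1}$. If we reach $s=0$, we are done. Otherwise $s\ge1$, and all the functionals $\sum_i(\lambda_i)_{g_i}\in P_{k-d}^*$ with $(g_i)\ne0$ have rank at least $\rho+m$. We derive a contradiction.

\emph{Step 1: prescribing a shortening.} Choose an irreducible form $M_1\nmid M$ of degree $\ell+2$, and a non-zero $\kappa\in P_{d-1}^*$ annihilated by $M_1$. We find $I\subseteq S$ of size $k-d$, containing the roots of $M$ in $S$, such that
\begin{equation}\label{eq:prescribe}
(\lambda_1)_{\sigma_I}=\kappa,\qquad(\lambda_i)_{\sigma_I}=0\quad(2\le i\le s).
\end{equation}
First put these roots into $I$; the ranks above stay at least $\rho$. Using Lemma~\ref{lem:short}(b) with $e=\ell d$, add points one at a time, keeping the ranks at least $\rho$, until $u$ points are missing. At least $n/2$ points are unused. Take $u$ disjoint sets of at least $2u\sqrt q$ of them, and add a uniform random point from each. By orthogonality, \eqref{eq:prescribe} has probability
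\[
q^{-sd}\sum_{(g_i)\in P_{d-1}^s}\psi(-\kappa(g_1))\,\E\,\psi\Big(\sum_i\lambda_i(g_i\sigma_I)\Big).
\]
The zero tuple contributes $1$ to the sum. By Lemma~\ref{lem:bias}, each other tuple contributes at most $q2^{-\rho}\le q^{-\ell d}$ in modulus. So the probability is positive.

\emph{Step 2: passing to the dual.} Shorten $\C$ and $\R$ at $I$ and divide by $\sigma_I$. This gives an MDS code $\C'$ of dimension $d$ on $S\setminus I$, whose space of functionals is $\Lambda'=\{\lambda_{\sigma_I}:\lambda\in\Lambda\}$. By the presentation and \eqref{eq:prescribe}, $F=MM_1$ annihilates $\Lambda'$. By Lemma~\ref{lem:short}(a), $M$ does not annihilate $\kappa\in\Lambda'$.

The form $F$ has no root in $S\setminus I$. So Lemma~\ref{lem:dual} describes $\C'^\perp$ by a $(t,\ell)$-space $V$ of dimension $k'$. Let $H$ be the gcd of $V$. If $M_1$ divided $H$, then dualizing would give $\ev_{S\setminus I}(MP_{d-1-m})\subseteq\C'$, and $M$ would annihilate $\Lambda'$. So $H$ is coprime to $M_1$.

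Also, $V$ contains $FU$ for a subspace $U\subseteq P_{k'-1}$ of codimension at most $\ell$, and the gcd of $U$ has degree at most $\ell$. Hence $\deg H\le m+\ell=\deg F-2$, so $V/H$ is exotic. But $\C'^\perp$ is MDS, with length and dimension at least $n/2$ and redundancy $d=2r(t)^4$. This contradicts Theorem~\ref{thm:small}.
\end{proof}

\begin{lemma}\label{lem:low}
Let $M$ annihilate $\Lambda$, with $\deg M\le B_1$, and let $E$ be the set of its roots in $S$.

(a) The code $\C^\perp$ punctured at $E$ is equivalent to $\ev_{S\setminus E}(W)$, where $W$ is $P_{k'-1}$ or of group type.

(b) Either $\C$ is GRS or $n\le\lfloor q/2\rfloor+1+|E|$.

(c) If $\C^\perp\cap\R^\perp=v\cdot\ev_S(\ker\nu)$ with $0\ne\nu\in P_{k'-1}^*$, then $\rk\nu\le3$.
\end{lemma}
\begin{proof}
Write the space from Lemma~\ref{lem:dual} as $V=HW$, where $H$ is its gcd. Theorem~\ref{thm:small} gives (a).

If $W$ is of group type, (b) follows from Lemma~\ref{lem:group}. Otherwise the words of $\C^\perp$ are parametrized by $W=P_{k'-1}$, and each coordinate $a\in E$ is a functional $\kappa_a$ on this space. Corollary~\ref{cor:ext} shows that $\rk\kappa_a\le2$. If $n-|E|>\lfloor q/2\rfloor+1$, it shows that every $\kappa_a$ is a multiple of an evaluation. The evaluation points are distinct since $\C^\perp$ is MDS, so $\C^\perp$ is GRS.

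For (c) we may assume $\rk\nu\ge2$. Then $\ker\nu$ has no base point, and $F\ker\nu\subseteq V$ gives $F=HF'$. Suppose $W$ is of group type, with quadratic annihilator $Q$. Then $F'$ is linear and $F'P_{k'-1}\ne W$, so $\{f:F'f\in W\}=\ker\nu$. This space contains $QP_{k'-3}$, so $\rk\nu\le2$.

Suppose instead that $W=P_{k'-1}$. Then we may take $H=F$, and $\C^\perp$ agrees with $\R^\perp$ outside $E$. For $a\in E$ the functional $f\mapsto\kappa_a(f)-v_af(a)$ vanishes on $\ker\nu$, and for some $a$ it is non-zero. So $\rk\nu\le\rk\kappa_a+1\le3$.
\end{proof}

We can now state the main result. It covers all codes with $\ell$ twists in the sense of \cite{BPR22}, whatever their twists and hooks.

\begin{theorem}\label{thm:main}
For every $\ell\ge1$ there is a constant $c$ such that the following holds with $B=\theta^c$. Let $\C$ be an MDS $[n,k]$ code over $\Fq$ with $n\ge B\sqrt q$ and $B\le k\le n-B$. Suppose $\C$ meets some $[n,k]$ GRS code in dimension at least $k-\ell$.

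Then, after puncturing at most $B$ coordinates, $\C$ or $\C^\perp$ is GRS or is equivalent to the evaluation code of a space of group type. Moreover, $\C$ is GRS or $n\le q/2+B$.
\end{theorem}
\begin{proof}
After dualizing and rescaling, we may assume that $k\le n/2$ and that the GRS code is $\R$. Apply Lemmas~\ref{lem:key} and~\ref{lem:low}.
\end{proof}

\begin{corollary}\label{cor:single}
Let $\C=\C_k(S,t,h,\eta)$ be MDS and satisfy \eqref{eq:range} with $\ell=1$. Then either $(t,h)\in\{(1,0),(1,k-1)\}$, or $t\ge n-k-2$ and $\min\{h+1,k-h\}\le3$. If $\C$ is not GRS, then $n\le\lfloor q/2\rfloor+2$.
\end{corollary}
\begin{proof}
Here $\Lambda$ is spanned by the coefficient functional $\lambda$ of $x^h$. For the dual pair we have
\[
\nu(f)=\sum_{\alpha\in S}\alpha^{k-1+t}f(\alpha)/\sigma_S'(\alpha).
\]
By Lemma~\ref{lem:key}, applied to $\C$ or $\C^\perp$, one of $\lambda,\nu$ has rank at most $B_1$. Applying Lemma~\ref{lem:low}(c) twice shows that both have rank at most $3$.

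The annihilators of $\lambda$ generate the ideal $(x^{h+1},z^{k-h})$. Hence $\min\{h+1,k-h\}\le3$, and Lemma~\ref{lem:low}(b) applies with $|E|\le1$. This proves the length bound.

Put $j=n-k-t$. Then $\nu(x^i)=0$ for $i<j$, and $\nu(x^j)=1$. Suppose $t\ge4$ and $j\ge3$. A non-zero $f\in P_3$ of degree $e$ in $x$ then has $x^{j-e}\in P_{k'-4}$ and $\nu(x^{j-e}f)\ne0$. This contradicts $\rk\nu\le3$. So $t\ge n-k-2$ or $t\le3$. In the latter case, Theorem~\ref{thm:small} and Lemma~\ref{lem:which} give $(t,h)\in\{(1,0),(1,k-1)\}$.
\end{proof}

\begin{remark}
For square $q$, the subfield construction \cite[Theorem~17]{BPR17} gives MDS codes of length $\sqrt q$ for every $(t,h)$. So the threshold $B\sqrt q$ is sharp up to the factor $B$. The length bound is within two of the lengths constructed in \cite{BPR17}. Twists near $n-k$ are a real exception. On a subgroup of order $n$ we have $x^{n-1}=x^{-1}$, so the pair $(n-k,k-1)$ gives codes equivalent to those of the pair $(1,0)$.
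\end{remark}

\section{Non-GRS MDS Twisted Codes}

\noindent
In this section $q$ is arbitrary and \eqref{eq:range} is not assumed. We first describe GRS codes that share a hyperplane. Let $\R=\ev_S(P_{k-1})$ and $\C_0=\ev_S(\ker\lambda)$ with $\lambda\ne0$.

\begin{lemma}\label{lem:cubic}
Let $k\ge4$ and $\rk\lambda\ge2$.

(a) If $n\ge k+3$, then $\C_0$ is not GRS.

(b) If $n\ge k+6$ and $\C\ne\R$ is an $[n,k]$ GRS code containing $\C_0$, then $\C+\R$ contains a non-zero word of weight at most two.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:short}(b) we can shorten at $k-4$ points and keep $\rk\lambda\ge2$. In (b) the two codes stay different, as their intersection is the shortening of $\C_0$. So assume $k=4$.

A basis $f_1,f_2,f_3$ of $\ker\lambda$ has no base point. It therefore defines a birational map $\varphi$ from $\mathbb P^1$ onto a plane cubic $\Gamma$. At most two points map to a singular point of $\Gamma$.

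If $\C_0$ were GRS, then $\varphi(S)$ would lie on a conic. Its equation pulls back to a non-zero sextic with at least seven roots, which is impossible. This proves (a).

For (b), write $\C=w\cdot\ev_{S'}(P_3)$, and let $\alpha'\in S'$ correspond to $\alpha\in S$. There are cubics $f_i'$ with $f_i(\alpha)=w_\alpha f_i'(\alpha')$. Their image curve has degree at most three and contains $\varphi(S)$. Its equation pulls back under $\varphi$ to a form of degree at most nine with at least ten roots, so this curve is $\Gamma$.

Hence the $f_i'$ also parametrize $\Gamma$ birationally. After a M\"obius transformation and a scaling we have $f_i'=f_i$. Then $\alpha'=\alpha$ and $w_\alpha=1$ whenever $\varphi(\alpha)$ is non-singular. So any word of $\C\setminus\R$ differs from a word of $\R$ in at most two places.
\end{proof}

Part (a) and uniqueness have the following consequence for $k\ge4$ and $n\ge k+3$. The $[n,k]$ GRS codes containing $\ev_S(P_{k-2})$ are exactly the codes
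\begin{equation}\label{eq:nested}
L^{-1}\ev_S(P_{k-1}),\quad\text{$L\in P_1$ without a root in $S$.}
\end{equation}

\begin{lemma}\label{lem:two}
Let $4\le k\le n-4$ and $n\ge11$. If an $[n,k]$ GRS code $\C\ne\R$ contains $\C_0$, then $\lambda$ is a combination of at most two evaluations at points of $\PL$.
\end{lemma}
\begin{proof}
Suppose first that $\C+\R$ contains a non-zero word $e$ of weight at most two. After scaling $e$, we have $\C=\{\ev_S(f)+\lambda(f)e\}$. The two codes agree on at least $k+2$ coordinates. By uniqueness, the coordinate $f\mapsto f(a)+e_a\lambda(f)$ is then a multiple of an evaluation for each $a$ with $e_a\ne0$. This proves the claim in that case, and so for $n-k\ge6$ by Lemma~\ref{lem:cubic}(b).

Otherwise $k\ge6$. Write $(\C+\R)^\perp=v\cdot\ev_S(\ker\nu)$. If $\rk\nu\ge2$, Lemma~\ref{lem:cubic}(b) for the duals gives a non-zero word of weight at most two in $\C_0^\perp$, and this word represents a non-zero multiple of $\lambda$. If $\nu$ is evaluation at $b\in S$, then $\C+\R$ contains a word of weight one. If $\nu$ is evaluation at $b\notin S$, then $\C+\R=L_b^{-1}\ev_S(P_k)$. By Lemma~\ref{lem:cubic}(a) we get $\C=L_b^{-1}\ev_S(L_aP_{k-1})$ for some $a\ne b$, so $\lambda$ is evaluation at $a$.
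\end{proof}

\begin{theorem}\label{thm:grs}
Let $\C=\C_k(S,t,h,\eta)$ be MDS, with $4\le k\le n-4$ and $n\ge11$. Put $N=k-1+t$ and $S^*=S\setminus\{0\}$. Then $\C$ is GRS if and only if one of the following holds.

(i) We have $(t,h)=(n-k,k-1)$, and for some $b\in\Fq\setminus S$,
\[
\sigma_S=x^n-bx^{n-1}+\eta^{-1}x^k+(\text{terms of degree}<k).
\]

(ii) We have $h=0$, and $L\cdot(1+\eta x^N)\equiv xf\pmod{\sigma_{S^*}}$ for some $f\in P_{k-1}$ and some $L\in P_1$ without a root in $S^*$.
\end{theorem}
\begin{proof}
As $k\le N<n$, we have $\C\ne\R$. The intersection is $\C_0$, where $\lambda$ is the coefficient of $x^h$. If $0<h<k-1$, the quadrics in $(x^{h+1},z^{k-h})$ are scalar multiples of $x^2$ or of $z^2$. So no product of two distinct linear forms annihilates $\lambda$, and $\C$ is not GRS by Lemma~\ref{lem:two}.

Let $h=k-1$. By \eqref{eq:nested}, $\C$ is GRS exactly when $L\cdot(x^{k-1}+\eta x^N)$ agrees on $S$ with an element of $P_{k-1}$, for some $L$ without a root in $S$. Comparing degrees forces $N=n-1$ and, up to a scalar, $L=x-b$. The difference of the two polynomials is then $\eta\sigma_S$. This is (i).

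Let $h=0$. On $S^*$ the code contains $x\cdot\ev_{S^*}(P_{k-2})$. By \eqref{eq:nested}, its restriction to $S^*$ is GRS exactly when (ii) holds, and it then equals $xL^{-1}\ev_{S^*}(P_{k-1})$. If $0\in S$, the remaining coordinate is a functional on $P_{k-1}$ with kernel $LP_{k-2}$. It is thus a multiple of evaluation at the root of $L$, which is not in $S^*$. So $\C$ itself is GRS.
\end{proof}

\begin{corollary}\label{cor:count}
Fix $S,k,t,h$ with $4\le k\le n-4$ and $n\ge11$. If $0<h<k-1$ or $t\le n-k-2$, then no $\eta\ne0$ gives a GRS code. In the other cases at most one does, with one exception. If $(t,h)=(n-k,0)$ and $\sigma_S\in x^n+xP_{k-1}$, then every MDS member of the family is GRS.
\end{corollary}
\begin{proof}
Only (ii) needs discussion. If $N+1<|S^*|$, the congruence is an equality of polynomials, which is impossible. So $t\ge n-k-1$.

Now work modulo $\sigma_{S^*}$ and the span of $x,\dots,x^k$. There $1$ and $x^{k+1}$ are independent, since $|S^*|\ge k+2$. With $L=l_0+l_1x$, condition (ii) reads
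\[
l_0(1+\eta x^N)+l_1\eta x^{N+1}\equiv0.
\]
If $x^{N+1}\equiv0$, then $L=x$ works for all $\eta$. This happens exactly when $x^N$ agrees on $S^*$ with an element of $P_{k-1}$. That forces $N=|S^*|=n-1$ and is the stated exception.

Otherwise $l_0\ne0$. Two values of $\eta$ would make $1$ and $x^N$ multiples of $x^{N+1}$. Then $x^N$ is a multiple of $1$, so $x^{N+1}$ is a multiple of $x^{k+1}$. This contradicts the independence of $1$ and $x^{k+1}$.
\end{proof}

Both possibilities occur. The exception includes $S=\Fq$. Condition (i) holds with $b=0$ when $\sigma_S=(x^k-c_1)(x^k-c_2)$ splits into distinct linear factors and $c_1+c_2=-\eta^{-1}$. For the remaining parameters we have a weaker bound.

\begin{theorem}
Fix $S,k,t,h$ with $3\le k\le n-3$. If some $\eta_0$ gives a non-GRS MDS code, then at most three values $\eta\ne0$ give a GRS code.
\end{theorem}
\begin{proof}
An MDS code is GRS exactly when every $[6,3]$ code obtained from it by shortening and puncturing has its columns on a conic. This is the criterion of \cite{RS85}, quoted as \cite[Theorem~1]{BPR17}. Choose coordinates for which this fails at $\eta_0$.

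The shortening of $\C_0$ has dimension two, since otherwise it would be a shortening of $\R$ and the conic would exist. So for all $\eta$ giving MDS codes, including $0$, the $[6,3]$ code has a basis of two constant rows and one row affine in $\eta$. The determinant of the six pairwise products of these rows has degree at most four in $\eta$. It is non-zero at $\eta_0$, and it vanishes at $0$ and at every GRS value.
\end{proof}

\section{Conclusion}

\noindent
Over large fields and outside the extreme dimensions, twists $t\le n-k-3$ give MDS codes much longer than $\sqrt q$ only for the two pairs $(t,h)$ singled out in \cite{BPR17}. No bounded number of twists gives non-GRS MDS codes substantially longer than $q/2$. The range $\min\{k,n-k\}<B$ remains open. Some restriction there is necessary, since hyperovals give long non-GRS codes of dimension three. It would also be interesting to remove the factor $B$ from the threshold $B\sqrt q$.

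\end{document}
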